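\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A dense spectrum of embedded two-color solitons in quadratic nonlinear superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study exponentially localized two-color modes of a periodic array of thin $\chi^{(2)}$ layers. When both harmonics lie in band gaps, we prove a necessary and sufficient condition for existence. We then show that the second harmonic does not need a gap. For one sign of the effective coupling, exact radiationless solitons exist on a {\em dense} set of detunings in an interval of the second-harmonic transmission band. Such an interval exists for every gap value of the fundamental-wave detuning, and it is the whole band when that detuning is large. For the opposite sign there are no solitons in the band. The density persists in a fixed structure in which only the propagation constant is varied.
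\end{abstract}

\maketitle

\section{Introduction}

Periodic media with a quadratic response can trap a fundamental-frequency (FF) beam together with its second harmonic (SH). Two-color lattice solitons were predicted for waveguide arrays~\cite{arrays,lattices} and later observed~\cite{exp}. Sukhorukov, Kivshar, Bang, and Soukoulis~\cite{SKBS} reduced the stationary problem for a superlattice of thin nonlinear layers to the {\em discrete $\chi^{(2)}$ equations}, and found localized modes numerically and by trial functions. They kept both harmonics in gaps, because an SH wave inside a band is in resonance with radiation.

Solitons that survive such a resonance are called {\em embedded}~\cite{YMK}. They usually occur at isolated propagation constants. Infinite sequences are known in continuous quadratic models~\cite{Buryak,accum}, and cascades arise near a given homoclinic orbit to a saddle-center~\cite{MHO}. Numerical families were also reported in a quadratic medium with gain and loss~\cite{PT}. The closest work on lattices is that of Yagasaki, Champneys, and Malomed~\cite{YCM}. They identified symmetric embedded solitons as codimension-one homoclinic orbits of a reversible map, and studied them numerically, including in the purely quadratic case. Susanto and Malomed~\cite{SM} treated quadratic-cubic lattices numerically and by averaging; their ansatz for narrow modes requires the cubic terms. We know of no earlier existence proof for embedded solitons of the purely quadratic lattice, and no density result.

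This paper has two aims. The first is to settle existence in the gaps. The second, and main, aim is to prove that embedded solitons fill intervals of the SH band densely. The construction uses the FF field to amplify an SH wave repeatedly and then to cancel it exactly.

Section~\ref{s:model} gives the model. Section~\ref{s:per} states the results and treats the gaps and the forbidden regions. Section~\ref{s:emb} constructs the embedded solitons. The tail estimates and the first stage of the construction are proved in the appendices.

\section{Model}\label{s:model}

We use the normalized equations of Ref.~\cite{SKBS},
\begin{equation}\label{pde}
\begin{aligned}
i\partial_zE_1+\partial_x^2E_1+\nu_1(x)E_1+\sum_n\delta(x-nh)(\beta_1E_1+E_1^*E_2)&=0,\\
i\partial_zE_2+\sigma\partial_x^2E_2+\nu_2(x)E_2+\sum_n\delta(x-nh)(\beta_2E_2+E_1^2)&=0.
\end{aligned}
\end{equation}
Here $\sigma>0$, the $\beta_j$ are real, and the $\nu_j$ are real, piecewise continuous, and $h$-periodic. Stationary modes have the form $E_j=c_j(x)e^{ij\lambda z}$ with real $\lambda$. A {\em soliton} is a nonzero stationary solution, possibly complex, that decays exponentially in both directions.

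\section{Periodic layered structures}\label{s:per}

\subsection{General formalism}

We first recall the reduction of Ref.~\cite{SKBS}. Put $\sigma_1=1$ and $\sigma_2=\sigma$. Let $T^{(j)}(\lambda)$ carry $(c_j,\sigma_jc_j')$ from $x=0^+$ to $x=h^-$. This matrix is real and has unit determinant. Define
\[
\xi_j=T^{(j)}_{12},\qquad \eta_j=\beta_j\xi_j-{\rm Tr}\,T^{(j)},\qquad \chi_j={\rm sign}\,\xi_j .
\]
If $\xi_1\xi_2\ne0$, the field in each layer is determined by its boundary values. For $U_n=|\xi_1\xi_2|^{1/2}c_1(nh)$ and $V_n=|\xi_1|c_2(nh)$, the jump conditions become
\begin{equation}\label{disc}
\eta_1U_n+U_{n-1}+U_{n+1}+\chi_1U_n^*V_n=0,\qquad
\eta_2V_n+V_{n-1}+V_{n+1}+\chi_2U_n^2=0 .
\end{equation}
The $j$th harmonic lies in a gap when $|\eta_j|>2$. With
\[
a=\chi_1\chi_2\eta_1,\qquad b=-\eta_2,\qquad u_n=(\chi_1\chi_2)^nU_n,\qquad v_n=-\chi_2V_n,
\]
Eqs.~(\ref{disc}) read
\begin{equation}\label{sys}
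u_{n+1}+u_{n-1}+au_n=u_n^*v_n,\qquad v_{n+1}+v_{n-1}-bv_n=u_n^2 .
\end{equation}
Let $\Sigma(a)$ be the set of real $\eta_2$ for which (\ref{sys}) has a soliton.

\begin{theorem}\label{t:gap}
If $|a|\le2$, then $\Sigma(a)$ is empty. If $a<-2$, then $\Sigma(a)=(-\infty,-2)$. If $a>2$, then $(2,\infty)\subset\Sigma(a)\subset(-2,\infty)$.
\end{theorem}

In particular, when both harmonics lie in gaps, a soliton exists if and only if $\chi_1\chi_2\eta_1\eta_2>0$. The main result concerns the remaining strip $a>2$, $-2<\eta_2\le2$.

\begin{theorem}\label{t:dense}
There are an absolute constant $a_0$ and a nondecreasing function $\eta_*:(2,\infty)\to(-2,2]$, with $\eta_*(a)=2$ for $a\ge a_0$, that have the following property. Let $a(\eta_2)$ be continuous on an open interval $I$, with graph in
\[
\Omega=\{(a,\eta_2):\ a>2,\ -2<\eta_2<\eta_*(a)\}.
\]
Then for a dense set of $\eta_2\in I$, Eqs.~(\ref{sys}) have a real soliton with $u_{-n}=-u_n$ and $v_{-n}=v_n$. Every open subinterval of $I$ carries such solitons with arbitrarily large $\max_n|v_n|$.
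\end{theorem}

Thus $\Sigma(a)$ is dense in $[-2,\eta_*(a)]$ for every $a>2$. For $a\ge a_0$, the closure of $\Sigma(a)$ is exactly $[-2,\infty)$.

Both proofs use the following description of the tails, proved in Appendix~\ref{a:tail}.

\begin{lemma}\label{l:tail}
Let $|a|>2$ and $|b|\le2$. Define $\zeta$ by $\zeta+\zeta^{-1}=-a$ and $\Lambda=|\zeta|>1$. For each $t>0$ there is a unique solution $(u_n(t),v_n(t))$ that decays exponentially as $n\to-\infty$ and has $\zeta^{-n}u_n\to t$. It is real and continuous in $(t,a,b)$, and its entries extend to entire functions of $t$. Every nonzero solution decaying exponentially as $n\to-\infty$ equals $(e^{i\theta}u_n(t),e^{2i\theta}v_n(t))$ for some $t$ and $\theta$.
\end{lemma}

We call this family the {\em tail curve}.

\subsection{Discrete gap solitons and forbidden regions}

We now prove Theorem~\ref{t:gap}. Write $(Su)_n=u_{n+1}+u_{n-1}$. A soliton has $u\ne0$, since $S$ has no eigenvectors in $\ell^2$.

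Suppose $|a|\le2$. No nonzero solution of $(S+a)u=0$ decays at $-\infty$. Hence a soliton satisfies $u_n=\sum_{l\ge1}G_lu_{n-l}^*v_{n-l}$, with a Green function obeying $|G_l|\le l$. For very negative $n$ we have $\sum_l l|v_{n-l}|<1/2$. So $u$ vanishes on a half-line, and therefore everywhere.

Next, multiply Eqs.~(\ref{sys}) by $u_n^*$ and $v_n^*$, respectively, and sum. This gives
\[
\langle u,(S+a)u\rangle=\langle v,(S-b)v\rangle .
\]
Since $\|S\|=2$, this excludes $a>2$ with $b\ge2$, and $a<-2$ with $b\le-2$.

Suppose $a<-2$ and $|b|\le2$. By Lemma~\ref{l:tail}, $u_n(t)=f(\Lambda^nt)$ and $v_n(t)=g(\Lambda^nt)$, where $f=t+O(t^3)$ and $g=O(t^2)$ are entire. For $m\ge2$ their Taylor coefficients satisfy
\[
(\Lambda^m+\Lambda^{-m}-|a|)f_m=\sum_{i=1}^{m-1}f_ig_{m-i},\qquad
(\Lambda^m+\Lambda^{-m}-b)g_m=\sum_{i=1}^{m-1}f_if_{m-i}.
\]
By induction they are all nonnegative. Thus $u_n(t)\ge\Lambda^nt$, and there is no soliton.

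It remains to prove existence for $|a|,|b|>2$ and $ab<0$. We use the standard concentration argument for lattices (compare Ref.~\cite{var}). The operators $A={\rm sign}(a)(S+a)$ and $B={\rm sign}(a)(S-b)$ are positive and invertible. Let $Q_*\in(0,\infty)$ be the supremum of $Q(u)=\langle u^2,B^{-1}u^2\rangle$ over real $u$ with $\langle u,Au\rangle=1$.

On this set $Q(u)\le C\|u\|_\infty^2$. After translations, a maximizing sequence therefore has a subsequence $u+w^{(i)}$ with $u\ne0$ and $w^{(i)}\rightharpoonup0$. Then $uw^{(i)}\to0$ and $(w^{(i)})^2\rightharpoonup0$ in $\ell^2$, so $Q(u+w^{(i)})=Q(u)+Q(w^{(i)})+o(1)$. With $\theta=\langle u,Au\rangle\in(0,1]$ we get $Q_*\le Q_*[\theta^2+(1-\theta)^2]$. Hence $\theta=1$, and $u$ is a maximizer.

The maximizer satisfies $uB^{-1}u^2=Q_*Au$. Replacing $u$ by $Q_*^{-1/2}u$ and setting $v={\rm sign}(a)B^{-1}u^2$ gives a solution of (\ref{sys}) in $\ell^2$. It decays exponentially because the origin is a hyperbolic fixed point of the recurrence. This proves Theorem~\ref{t:gap}.

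\section{Solitons with the second harmonic embedded in a band}\label{s:emb}

From now on the solutions are real, $a>2$, and $b=2\cos k$ with $0<k<\pi$. Then
\begin{equation}\label{real}
u_{n+1}=p_nu_n-u_{n-1},\qquad v_{n+1}=bv_n-v_{n-1}+u_n^2,\qquad p_n=v_n-a .
\end{equation}
Suppose a point of the tail curve satisfies, for some $L$,
\begin{equation}\label{close}
u_L=0,\qquad v_{L+1}=v_{L-1}.
\end{equation}
The reflected sequence $(-u_{2L-n},v_{2L-n})$ solves (\ref{real}) with the same data at sites $L$ and $L+1$. It therefore equals the original sequence, which is thus a soliton. This use of reversibility is standard~\cite{YCM}.

\subsection{A narrow embedded mode}\label{s:narrow}

Let $a$ be large and $\Lambda^3/2\le t^2\le2\Lambda^3$. Appendix~\ref{a:tail} gives, uniformly in $b$,
\begin{equation}\label{exp}
\begin{aligned}
u_{-1}&=-t\Lambda^{-1}[1+O(a^{-4})],& v_{-1}&=t^2\Lambda^{-4}+O(a^{-3}),\\
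u_0&=t[1-t^2\Lambda^{-5}+O(a^{-4})],\quad& v_0&=t^2(\Lambda^{-2}+b\Lambda^{-4})+O(a^{-3}).
\end{aligned}
\end{equation}
If $u_1=O(a^{-3/2})$, then $p_0=(u_1+u_{-1})/u_0=-\Lambda^{-1}+O(a^{-3})$. It follows that $t^2=\Lambda^3-b\Lambda+O(a^{-1})$ and $u_0^2=\Lambda^3-(b+2)\Lambda+O(a^{-1})$. Therefore
\begin{equation}\label{sharp}
u_1=O(a^{-3/2})\quad\Longrightarrow\quad v_0=\Lambda+O(a^{-3}),\quad v_1=\Lambda^3-2\Lambda+O(a^{-1}).
\end{equation}

For $L=1$, conditions (\ref{close}) are $u_1=0$ and $bv_1-2v_0=0$. The first expression has opposite signs at the two ends of the $t$ interval, and the second has opposite signs at $b=\pm1$. The Poincar\'e--Miranda theorem gives a common zero. By (\ref{sharp}), this embedded soliton has
\begin{equation}\label{narrow}
\eta_2=-\frac{2}{\eta_1^2-4}+O(\eta_1^{-6}).
\end{equation}
To leading order its five central values are $u=(-a^{1/2},a^{3/2},0,-a^{3/2},a^{1/2})$ and $v=(a^{-1},a,a^3,a,a^{-1})$. The SH waves emitted by the two FF peaks cancel outside them.

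\subsection{Amplification of the second harmonic}

We use shooting in the form known as stretching along paths~\cite{paths}. A {\em path} is a continuous family of solutions of (\ref{real}) over a compact interval. The parameters $a$ and $k$ may vary along it. A path {\em sweeps $u_n$ with radius $r$} if $|u_n|\le r$ along it, with $u_n=r$ at one end and $u_n=-r$ at the other.

The basic step is as follows. Suppose a path sweeps $u_n$ with radius $r$, and along it
\begin{equation}\label{step}
|u_{n-1}|\le r(|p_n|-1).
\end{equation}
Then $p_n$ has a fixed sign, so at the two ends $u_{n+1}$ has opposite signs and modulus at least $r$. Hence a subpath sweeps $u_{n+1}$ with radius $r$.

We also use a maximum principle. If $|p_m|\ge3$ for $n<m<n'$, then
\begin{equation}\label{mp}
|u_m|\le2^{n-m}|u_n|+2^{m-n'}|u_{n'}|\qquad(n\le m\le n').
\end{equation}
Indeed, the left side minus the right side, $e_m$, satisfies $3e_m\le e_{m-1}+e_{m+1}$ and so has no positive interior maximum.

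Put $s_n=\sin nk/\sin k$. Then $|s_{n\pm m}|\le|s_n|+|s_m|$ and $|s_n|\le|n|$. For $n\ge1$,
\begin{equation}\label{free}
v_n=W_n+\sum_{m=1}^{n-1}s_{n-m}u_m^2,\qquad W_n=v_1s_n-v_0s_{n-1}.
\end{equation}
We call $W_n$ the free wave from sites $0$ and $1$.

\begin{lemma}\label{l:tube}
(a) If $|u_1|,|u_{n-1}|\le r$, and $|p_m|\ge3$ for $1<m<n-1$, then
\begin{equation}\label{err}
|v_n-W_n|\le r^2(3|s_n|+8).
\end{equation}
(b) Let a path sweep $u_1$ with radius $r$. Suppose that along it $|u_0|\le r(|p_1|-1)$, and $|W_n-a|\ge3+r^2(3|s_n|+8)$ for $1<n<N$. Then a subpath sweeps $u_N$ with radius $r$. On it $|u_n|\le r$ for $1\le n\le N$, and (\ref{err}) holds for $1\le n\le N+1$.
\end{lemma}

\begin{proof}
By (\ref{mp}), $u_m^2\le2r^2(4^{1-m}+4^{1-(n-m)})$. In (\ref{free}), use $|s_{n-m}|\le|s_n|+m$ with the first term and $|s_{n-m}|\le n-m$ with the second. The sum is at most $r^2(\frac83|s_n|+\frac{64}9)$, which proves (a). Part (b) follows by induction: at each new site, (a) gives $|p_n|\ge3$, so (\ref{step}) holds.
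\end{proof}

Let $M_0$ be a large absolute constant. In this subsection $o(1)$ denotes a quantity that tends to zero as $M_0\to\infty$, uniformly in everything else. A path is a {\em launch at site $0$}, of size $M=v_1$, if along it
\begin{equation}\label{launch}
M>M_0a^2,\qquad |p_0|<4,\qquad M/2<u_0^2<2M,\qquad |u_{-1}|<|u_0|/3,
\end{equation}
and if at its two ends $u_1$ has opposite signs and $u_1^2>4M$. Launches at other sites are defined by translation. The size varies along the path, and inequalities between sizes are meant pointwise. A launch describes an FF peak that emits a strong SH wave while the next FF amplitude remains adjustable.

\begin{lemma}\label{l:launch}
Put $X=p_N$ and $Y=a+v_{N-1}-bv_N$. Suppose that along a path
\[
|X|,\,Y\ge3.5,\qquad X^2(Y-3)\ge2M_0a^2,\qquad |u_{N-1}|\le|X|\sqrt{Y-3}/100 .
\]
Suppose also that $u_N=0$ at one point and $u_N^2\ge Y+3$ at another. Then a subpath is a launch at site $N+1$, and its size satisfies $0.97X^2(Y-3)\le M'\le1.03X^2(Y+3)$.
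\end{lemma}

\begin{proof}
Since $p_{N+1}=u_N^2-Y$, there is a subpath on which $|p_{N+1}|\le3$, with the values $3$ and $-3$ at its ends. On it, $u_{N+1}$ differs from $Xu_N$ by at most one percent. In particular $u_{N+1}$ has a fixed sign, and $|u_N|<|u_{N+1}|/3$. For $M'=v_{N+2}$,
\[
|M'-u_{N+1}^2|=|bv_{N+1}-v_N|\le6a+|X|=o(1)\,X^2u_N^2 .
\]
This gives (\ref{launch}) and the bounds on $M'$. At the ends, $u_{N+2}=\pm3u_{N+1}-u_N$ has opposite signs and square greater than $4M'$.
\end{proof}

The next launch will be placed where the free wave first turns negative. For each $k$ there is an integer $\ell\ge1$ such that
\begin{equation}\label{ell}
s_n>\tfrac13\quad(1\le n<\ell),\qquad |s_\ell|<2,\qquad -3<s_{\ell+1}<-\tfrac13 .
\end{equation}
To find it, let $n\ge2$ be the first positive index with $s_n<1/2$. If $s_n>-1/2$, take $\ell=n$. Then $s_{n+1}<0$ because $s_{n-1}s_{n+1}=s_n^2-1$, and $1/2<|s_{n+1}|<3/2$. If $s_n\le-1/2$, take $\ell=n-1$. For $\ell=1$ the bounds are clear. For $\ell>1$ we have $b=s_2>0$, and they follow from $s_\ell^2-bs_\ell s_{\ell+1}+s_{\ell+1}^2=1$.

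For a launch of size $M$, define
\[
\varepsilon=s_\ell,\qquad \Delta=\varepsilon M-(1+s_{\ell-1})a .
\]
Here $0\le s_{\ell-1}<3$, and $\varepsilon=0$ only for $k=\pi/\ell$. If $\varepsilon$ is small, then $\ell\ge2$ and
\begin{equation}\label{small}
\cos\ell k=-1+O(\varepsilon^2),\qquad s_{\ell\pm1}=\mp1+O(\varepsilon).
\end{equation}

\begin{lemma}\label{l:amp}
Consider a launch at site $0$ along which (\ref{ell}) holds with a fixed $\ell$.

(a) If $|\Delta|\ge5$ along it, then a subpath is a launch at site $\ell+1$ with $M'\ge\Delta^2M/6$.

(b) If $|\varepsilon|M\le a/50$ along it, then one subpath is a launch with $3a^2M\le M'\le6a^2M$, and another is a launch with $M'\ge aM^2/4$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:launch} with $N=\ell$ or $N=\ell-1$.

Suppose first that $N\ge2$. For $1\le n<\ell$ we have $W_n-a=Ms_n[1+o(1)]$. By Lemma~\ref{l:tube} with $r=1/100$, a subpath sweeps $u_{N-1}$. At its ends $u_N$ has opposite signs and $|u_N|\ge M/400$. Along it $|p_0|=|u_1+u_{-1}|/|u_0|<0.34$. By (\ref{err}), $X$ and $Y$ differ from $W_N-a$ and $a-W_{N+1}$ by less than $0.01$. Finally,
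\begin{equation}\label{three}
W_{\ell-1}-a=s_{\ell-1}M[1+o(1)],\qquad W_\ell-a=\Delta-s_{\ell-1}p_0,\qquad a-W_{\ell+1}=|s_{\ell+1}|M[1+o(1)].
\end{equation}

For (a), take $N=\ell$. Then $|X-\Delta|<1.1$ and $M/3.1<Y<3.1M$, and Lemma~\ref{l:launch} gives the claim. If $\ell=1$, use the original launch instead. On it $X=\Delta=M-a$ and $Y=|b|M[1+o(1)]$, and $u_1^2>4M>Y+3$ at the ends.

For (b), (\ref{small}) gives $|W_\ell-a+2a|+0.01<0.2a$, since $a>2$. With $N=\ell$ we get $|X+2a|<0.2a$ and $Y=M[1+o(1)]$, which gives the first launch. With $N=\ell-1$ we get $X=M[1+o(1)]$ and $|Y-2a|<0.2a$. Then $Y-3>0.3a$, which gives the second launch. If $\ell-1=1$, use a subpath that sweeps $u_1$ with radius $2a$. On it $|p_0|<0.34$ still holds, so the same bounds apply, and $4a^2>Y+3$.
\end{proof}

Call $(a,k)$ {\em amplifying} if the tail curve at these fixed parameters contains launches of arbitrarily large minimal size.

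\begin{lemma}\label{l:seed}
Suppose the tail curve at $(a,k)$ contains a launch whose size has minimum $M_-$ and maximum $M_+$. Then $(a,k)$ is amplifying in each of the following cases:

(i) $|\varepsilon|M_-\ge7a$;

(ii) $|\varepsilon|M_+\le a/50$ and $M_+\le M_-^{3/2}$.
\end{lemma}

\begin{proof}
In case (i), $|\Delta|\ge3a>6$. Lemma~\ref{l:amp}(a) multiplies the size by at least $4$ and preserves (i), so it can be repeated indefinitely.

In case (ii), suppose first that $|\varepsilon|M_-^2\ge28$. Then the second launch of Lemma~\ref{l:amp}(b) satisfies (i). Otherwise take the first launch. It satisfies
\[
M_+'\le6a^2M_-^{3/2}\le(3a^2M_-)^{3/2}\le(M_-')^{3/2},\qquad
|\varepsilon|M_+'\le168a^2M_-^{-1/2}\le a/50 .
\]
So (ii) holds again, with the size multiplied by at least $12$, and we repeat the argument.
\end{proof}

We now fix $M_0$. To start the iteration, one needs a launch to which Lemma~\ref{l:seed} applies. The appendices provide it in two regimes.

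\begin{itemize}
\item There is $a_0$ such that $(a,k)$ is amplifying for all $a\ge a_0$ and $0<k<\pi$ (Appendix~\ref{a:large}).
\item If $a_i\to a>2$ and $k_i\to0$, then $(a_i,k_i)$ is amplifying for infinitely many $i$ (Appendix~\ref{a:edge}).
\end{itemize}

By compactness, for each $a>2$ there is a largest $k_*(a)\in(0,\pi]$ such that $(a',k)$ is amplifying whenever $a'\ge a$ and $0<k<k_*(a)$. Set $\eta_*(a)=-2\cos k_*(a)$. This function is nondecreasing and equals $2$ for $a\ge a_0$. Every point of $\Omega$ is amplifying.

\subsection{Cancellation of the radiation}

We now prove Theorem~\ref{t:dense}. Regard $a$ as a continuous function of $k$. Any interval of $k$ contains a point $k_0=\pi m/(2L)$ with $m\ge3$ coprime to $2L$. At $k_0$ we have $\cos Lk_0=0$, while $\varepsilon$ and $s_1,\dots,s_L$ are nonzero.

Since $(a(k_0),k_0)$ is amplifying, some interval $[t_-,t_+]$ of the tail curve is a launch with $|\varepsilon|M>7a$. All the inequalities involved, including (\ref{ell}), are strict. They therefore persist on a rectangle ${\cal R}=[t_-,t_+]\times J$, where $J$ is a short closed interval centered at $k_0$. We also take $J$ so short that $s_1,\dots,s_L$ do not vanish on it and $\cos Lk$ has opposite signs at its ends.

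Every path in $\cal R$ joining the sides $t=t_\pm$ is a launch. Applying Lemma~\ref{l:amp}(a) $i$ times gives a subpath that is a launch of size at least $4^i$. Its site does not depend on the path, and we relabel it $0$. For large $i$, Lemma~\ref{l:tube}(b) applies with $r=1$ and $N=L$. Hence every path joining those two sides meets the compact set
\[
Z=\{(t,k)\in{\cal R}:\ u_L=0,\ \ v_1\ge4^i,\ \ |p_0|\le4,\ \ |u_n|\le1\ \text{for}\ 1\le n\le L\}.
\]

The crossing lemma states that a compact subset of a rectangle which meets every path between two opposite sides contains a connected set joining the other two sides (Lemma 1.1.17 of Ref.~\cite{Pireddu}). So $Z$ contains a connected set on which $k$ reaches both ends of $J$. On $Z$, Eq.~(\ref{free}) gives
\[
v_{L+1}-v_{L-1}=2v_1\cos Lk+O(1),
\]
with an error bounded independently of $i$. For large $i$ this expression has opposite signs at the two ends of $J$, so it vanishes at some point of $Z$. There (\ref{close}) holds, and we have a soliton with $\max|v_n|\ge4^i$. A translation by $L$ gives the stated symmetry. This proves Theorem~\ref{t:dense}.

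\subsection{A fixed superlattice}

In a given structure, $\eta_2(\lambda)$ is analytic and nonconstant, so it is a local coordinate outside a discrete set of $\lambda$. Theorem~\ref{t:dense} therefore applies to Eqs.~(\ref{pde}). {\em On any interval of $\lambda$ where $\xi_1\xi_2\ne0$ and $(a(\lambda),\eta_2(\lambda))\in\Omega$, solitons exist for a dense set of propagation constants.} No material parameter has to be tuned.

For example, take $\nu_1=\beta_1=\beta_2=0$ and a constant $\nu_2>0$, so that there is no linear grating. For $0<\lambda<\nu_2/2$ put $\kappa=\sqrt{(\nu_2-2\lambda)/\sigma}$. Then
\[
\eta_2=-2\cos\kappa h,\qquad a=-2\cosh(h\sqrt\lambda)\,{\rm sign}(\sin\kappa h).
\]
There are no solitons where $\sin\kappa h>0$. Their propagation constants are dense in every interval where $\sin\kappa h<0$ and $2\cosh(h\sqrt\lambda)\ge a_0$.

\section{Conclusions}

For both harmonics in gaps, the discrete $\chi^{(2)}$ equations have a soliton exactly when $\chi_1\chi_2\eta_1\eta_2>0$. For some value of $\eta_2$ inside the SH band they have a soliton exactly when $\chi_1\chi_2\eta_1>2$. In that case the admissible values are dense in an interval of the band, and in the whole band for large $|\eta_1|$.

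We have not computed $a_0$ or $\eta_*$, and density in the whole band remains open for $2<a<a_0$. Stability is not addressed. The amplitudes in the construction grow without bound, so the envelope model can describe only the lower members of the family in a real crystal. The mode (\ref{narrow}) is the natural first candidate for a stability study.

\appendix

\section{Decaying tails}\label{a:tail}

We prove Lemma~\ref{l:tail}, defining $s_l$ at $b=\pm2$ by continuity. Let a solution decay exponentially as $n\to-\infty$. No nonzero free SH wave decays, so
\begin{equation}\label{volv}
v_n=\sum_{l\ge1}s_lu_{n-l}^2 .
\end{equation}
If $u_n=O(e^{\gamma n})$, then $u_n^*v_n=O(e^{3\gamma n})$. The Green function of $S+a$ is proportional to $\zeta^{-|n|}$, so $u_n=O(e^{\gamma'n})$ for every $\gamma'<\min(3\gamma,\ln\Lambda)$. After finitely many repetitions $3\gamma>\ln\Lambda$. Then, for some complex $t$,
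\begin{equation}\label{volu}
u_n=t\zeta^n+\sum_{l\ge1}\frac{\zeta^l-\zeta^{-l}}{\zeta-\zeta^{-1}}\,u^*_{n-l}v_{n-l}.
\end{equation}

In terms of $w_n=\zeta^{-n}u_n$, Eqs.~(\ref{volv}) and (\ref{volu}) read $w=t+F(w,w,w)$, where $F$ is real-trilinear. In the supremum norm on $n\le n_0$, the bound $|s_l|\le l$ gives
\begin{equation}\label{tri}
\|F\|\le\frac{\Lambda^{2n_0}}{(\Lambda-\Lambda^{-1})^3(\Lambda^2-1)} .
\end{equation}
On any ball of radius greater than $|t|$ this equation is a contraction once $n_0$ is negative enough. That gives existence, uniqueness, continuity, and reality for real $t$. The recurrence extends the solution to all $n$. The value $t=0$ gives the zero solution, and a phase rotation makes any other $t$ positive. The same contraction without the complex conjugation gives the entire extension in $t$.

For large $a$ and $\Lambda^3/2\le t^2\le2\Lambda^3$, we can take $n_0=0$ and radius $2t$. Then (\ref{tri}) gives $w_n=t[1+O(\Lambda^{2n-2})]$ for $n\le0$. Substituting this in (\ref{volv}) and (\ref{volu}) gives (\ref{exp}).

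\section{The first launches for large $a$}\label{a:large}

All constants in this appendix are independent of $a$ and $k$. By (\ref{exp}), there is an interval of $t$ on which $|p_0|\le3$, with $p_0=\pm3$ at its ends. It is a launch of size $M=a^3[1+O(a^{-1})]$.

If $|\varepsilon|M\le a/50$ throughout, Lemma~\ref{l:seed}(ii) applies. Otherwise $|\varepsilon|M\ge a/60$ throughout. If in addition $|\Delta|\ge60$ throughout, Lemma~\ref{l:amp}(a) gives $M'\ge600M$, and Lemma~\ref{l:seed}(i) applies.

There remains the resonant case, in which $|\Delta|<60$ somewhere. Then $\varepsilon=O(a^{-2})$, so $\ell\ge2$, (\ref{small}) holds, and
\begin{equation}\label{res}
\varepsilon a^3=2a+O(1).
\end{equation}
Now $p_\ell$ may be small, and Lemma~\ref{l:tube} cannot carry the sweep past site $\ell$.

{\em Crossing the resonant site.} As in the proof of Lemma~\ref{l:amp}, there is a subpath on which $p_n\ge M/4$ for $1\le n<\ell$, and at whose ends $u_\ell$ has opposite signs and modulus at least $M/400$. For a fixed $\gamma\in(0,1/2)$, restrict it to sweep $u_\ell$ with radius $\sqrt{(1-\gamma)a^3}$.

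The FF equation then gives $u_n=O(a^{-3/2})$ for $1\le n<\ell$. Use (\ref{sharp}), and (\ref{err}) with $r=O(a^{-3/2})$. We obtain $v_{\ell-1}=a^3+O(a)$ and
\[
p_\ell=\delta+O(a^{-3}),\qquad \delta=\varepsilon(\Lambda^3-2\Lambda)-s_{\ell-1}\Lambda-a=O(1).
\]
The number $\delta$ is constant along the path. Consequently
\[
p_{\ell+1}=u_\ell^2-a^3+O(a),\qquad u_{\ell+1}=\delta u_\ell+O(a^{-3/2}),
\]
with constants independent of $\gamma$. For large $a$, at both ends of the path,
\[
u_{\ell+2}/u_\ell=-\gamma a^3\delta\,[1+O(\gamma^{-1}a^{-2})]-1+O(\gamma).
\]

Fix an absolute $\gamma_0$ so small that the last term has modulus below $1/8$ for $\gamma\le\gamma_0$. For at least one of $\gamma=\gamma_0$ and $\gamma=\gamma_0/4$, the number $-\gamma a^3\delta$ lies outside $(1/2,2)$. With that choice, the ratio has the same sign at both ends and modulus at least $1/4$. Hence a subpath sweeps $u_{\ell+2}$ with radius $1$. On it,
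\[
v_{\ell+1}=-\mu a^3,\qquad \gamma/2\le\mu\le2,\qquad u_{\ell+1}=(u_\ell+u_{\ell+2})/p_{\ell+1}=O(a^{-3/2}),
\]
where $\mu$ may vary along the path.

{\em The next launch.} The free wave from sites $\ell+1$ and $\ell+2$ is
\[
\widetilde W_{\ell+n}=-\mu a^3s_n-[a+O(1)]s_{n-1}.
\]
We have $s_{\ell+n}=s_n\cos\ell k+\varepsilon\cos nk$. Thus $|s_n|\ge1/4$ for $1\le n\le2\ell+1$, except at $n=\ell$ and $n=2\ell$. Away from these two indices, $|\widetilde W_{\ell+n}-a|$ is of order $a^3|s_n|$. From (\ref{small}) and (\ref{res}),
\[
\widetilde W_{2\ell}-a=-2(1+\mu)a+O(1),\qquad \widetilde W_{3\ell}-a=4\mu a+O(1),\qquad \widetilde W_{3\ell+1}=-\mu a^3+O(a).
\]
So the resonance does not recur at the next two sign changes.

Lemma~\ref{l:tube}(b), translated by $\ell+1$, gives a subpath sweeping $u_{3\ell-1}$ with radius $1$. At its ends $u_{3\ell}$ has opposite signs and is of order $a^3$. For $N=3\ell$, the numbers $X$ and $Y$ are positive and of orders $a$ and $a^3$. Lemma~\ref{l:launch} gives a launch whose size is of order $a^5$. By (\ref{res}), it satisfies Lemma~\ref{l:seed}(i) for large $a$.

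\section{The first launches near the band edge}\label{a:edge}

Let $a_i\to a>2$ and $k_i\to0$. Write $\pi/k_i=N_i+\alpha_i$, with $N_i$ an integer and $0\le\alpha_i<1$. Pass to a subsequence on which $\alpha_i\to\alpha$ and $\varepsilon(k_i)\to\varepsilon_\infty$.

{\em 1. The tail curve at $b=2$.} Here $v_{n+1}-v_n=\sum_{m\le n}u_m^2$. So $p_n$ grows at least linearly, locally uniformly in $t>0$. Suppose $p_n\ge3$ for $n\ge q$. There are two possibilities.

If $|u_{n+1}|>|u_n|$ for some $n\ge q$, then from site $n+1$ on, $u$ keeps its sign and at least doubles at each step. These values of $t$ form two disjoint open sets $D_\pm$, on which $u_n\to\pm\infty$. Otherwise the recurrence gives $0<u_{n+1}/u_n\le1/2$ for all $n\ge q$. These values form the remaining closed set $D_0$.

By uniqueness, $u_n(\Lambda t)=-u_{n+1}(t)$. If $[1,\Lambda]\subset D_0$, then for large $q$ the function $u_q(t)$ would have opposite signs at the endpoints and no zero between them. Hence $D_+\cup D_-$ is nonempty. Both sets are nonempty, since $t\mapsto\Lambda t$ exchanges them.

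The set $D_0$ has empty interior. To see this, work near a point of $D_0$ and take $q$ large, so that $u_q$ is small. Consider the map $u_n\mapsto(u_{n-1}+u_{n+1})/p_n$ for $n>q$, with $p_n$ computed from the SH equation and the data $u_q,v_{q-1},v_q$. It is a contraction on a small ball in the norm $\sup_n2^{n-q}|u_n|$. Indeed, its linear part has norm at most $5/6$, and the linear growth of $p_n$ bounds the relative change of $p_n$ by $C\|u\|\|\delta u\|$. The fixed point is analytic in the data, and $t\in D_0$ exactly when $u_{q+1}(t)$ equals its first entry. So $D_0$ is locally the zero set of an analytic function. Its interior is therefore open and closed in $(0,\infty)$, and hence empty.

By connectedness, some $t_*\in D_0$ lies in the closures of both $D_+$ and $D_-$.

{\em 2. The first half-period of the SH wave.} Choose $q\ge1$ and $\omega_0>0$ such that $v_{q-1}>a_i+3$ and $v_q-v_{q-1}>\omega_0$ for all $t$ near $t_*$ and all large $i$. For $0\le nk_i\le\pi$, the source terms in (\ref{free}) are nonnegative. Hence
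\[
v_{q-1+n}\ge\omega_0s_n+v_{q-1}\cos nk_i .
\]
For $nk_i\le\pi/2$ and large $i$, the right side is at least $v_{q-1}$. For $\pi/2\le nk_i\le\pi-Hk_i$ it is at least $\omega_0H/2-v_{q-1}$. So there is a fixed integer $H$ such that $p_n\ge3$ for $q\le n\le N_i-H$.

It follows that $u_{N_i-H}\to\pm\infty$ for each fixed $t\in D_\pm$ near $t_*$. Hence there are intervals $\Gamma_i$ of $t$, shrinking to $t_*$, that sweep $u_{N_i-H}$ with radius $1$.

{\em 3. The limit equation.} Take points of $\Gamma_i$ at which $u_{N_i-H}\to\rho$. In the sum (\ref{volv}) for $v_{N_i+n}$, separate the sites below and above $N_i/2$. For fixed $m$ we have $s_{N_i+n-m}\to\alpha+m-n$. The bound (\ref{mp}) permits dominated convergence in both parts. After relabeling site $N_i$ as $0$, every subsequential limit solves
\begin{equation}\label{limit}
u_{n+1}+u_{n-1}=p_nu_n,\qquad p_n=P_n+\sum_{l\ge1}l\,u_{n-l}^2,\qquad P_n=\sum_m(\alpha+m-n)\,u_m(t_*)^2-a ,
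\end{equation}
where $u_m(t_*)$ is the solution from step 1. Thus $P_n=P_0-\omega n$ with $\omega>0$. The limit also has $u_{-H}=\rho$, and satisfies $p_n\ge3$ and $|u_n|\le2^{n+H}|\rho|$ for $n\le-H$.

For $|\rho|\le\rho_0$, with $\rho_0$ small, there is only one such solution $u^{(\rho)}$. Indeed, the difference $d$ of two solutions satisfies $\|d\|_\infty\le C\rho^2\|d\|_\infty$ on $n\le-H$. So the full sequence converges at each site, and $u^{(-\rho)}=-u^{(\rho)}$. As $\rho\to0$, the ratio $u^{(\rho)}/\rho$ tends to the solution $\phi$ of $\phi_{n+1}+\phi_{n-1}=P_n\phi_n$ that decays at $-\infty$ and has $\phi_{-H}=1$.

{\em 4. Crossing the sites where $p_n$ is small.} Choose $n_1$ with $P_{n_1}\le-5$, and put $r^2=\omega/100$. For $n\le n_1$ we have $|u^{(\rho)}_n|\le C|\rho|2^n$. Decrease $\rho_0$ so that this is at most $r$. If $\rho_0$ is small enough, then for $n\ge n_1$,
\begin{equation}\label{down}
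|u_m|\le2r\ \ (n_1\le m<n)\quad\Longrightarrow\quad P_n\le p_n\le-4-\omega(n-n_1)/2 .
\end{equation}
This follows by induction on $n$. The sites before $n_1$ add at most $C\rho_0^2(1+n-n_1)$ to $p_n$. By (\ref{mp}), the later sites add at most $22r^2(n-n_1)$.

We claim that $|u_n^{(\rho)}|>r$ for some $n>n_1$ and some $\rho\in(0,\rho_0]$. If not, (\ref{down}) and (\ref{mp}) give $|u^{(\rho)}_n|\le C\rho\,2^{-|n|}$ for all $n$, so $\phi$ decays at both ends. Summation by parts then gives $\sum_n(p_n-P_n)u_n^{(\rho)}\phi_n=0$. Divide by $\rho^3$ and let $\rho\to0$. The result is
\[
\sum_n\phi_n^2\sum_{l\ge1}l\,\phi_{n-l}^2=0,
\]
which is impossible. This proves the claim.

Let $n_2$ be the least such $n$, and choose a corresponding $\rho$. Restrict $\Gamma_i$ to sweep $u_{-H}$ with radius $\rho$. For large $i$, along this path $|u_n|\le2r$ for $n_1\le n<n_2$. At its ends $u_{n_2}$ has opposite signs and modulus greater than $r$, since $u^{(-\rho)}=-u^{(\rho)}$. Hence a subpath sweeps $u_{n_2}$ with radius $r$.

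{\em 5. The launch.} Fix a large $N$. By step 3, (\ref{down}) holds along these paths for $n\le N$, with errors that tend to zero as $i\to\infty$. Repeated use of (\ref{step}) gives a subpath sweeping $u_{N-1}$ with radius $r$.

The estimate leading to (\ref{down}) shows that $|X|$ and $Y$ lie between $\omega N/3$ and $2\omega N$. At the ends, $u_N$ has opposite signs and $|u_N|\ge r\omega N/4>\sqrt{Y+3}$. Lemma~\ref{l:launch} therefore gives, for all large $i$, a launch with $cN^3\le M\le CN^3$. The positive constants $c$ and $C$ do not depend on $N$ or $i$.

If $\varepsilon_\infty\ne0$, this launch satisfies Lemma~\ref{l:seed}(i) when first $N$ and then $i$ are taken large. If $\varepsilon_\infty=0$, it satisfies Lemma~\ref{l:seed}(ii) under the same choices. In both cases $(a_i,k_i)$ is amplifying for all large $i$ in the subsequence.

\end{document}
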